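\documentclass[a4paper,11pt]{article}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the Jackson--Jord\'an conjecture on 5-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph that is independent in the generic $d$-dimensional rigidity matroid must satisfy Maxwell's sparsity condition. Jackson and Jord\'an conjectured that the converse holds for 5-regular graphs when $d=3$. Monks and Nixon proved this by a long case analysis together with a computer check. We give a short proof that needs no computer and uses only the basic extension and gluing lemmas. It works unchanged for every $d\geq 3$, and shows that a connected graph of maximum degree at most $d+2$ is independent if and only if it satisfies Maxwell's condition and is not $K_{d+2,d+2}$. This also answers a question of Monks and Nixon.
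\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph. A placement $p:V\to\R^d$ turns $G$ into a bar-joint \emph{framework} $(G,p)$, called \emph{generic} when the coordinates of $p$ are algebraically independent over $\mathbb{Q}$. For distinct $x,y\in V$, let $\rho_{xy}\in(\R^d)^V$ take the value $p(x)-p(y)$ at $x$, the value $p(y)-p(x)$ at $y$, and $0$ elsewhere. The vectors $\rho_e$, $e\in E$, are the rows of the \emph{rigidity matrix}. A \emph{stress} of $(G,p)$ is a vector $\omega\in\R^E$ with $\sum_e\omega_e\rho_e=0$.

All generic placements give the same row matroid, the \emph{generic $d$-dimensional rigidity matroid} $\mathcal{R}_d$. Take $p$ generic. We call $G$ \emph{$\mathcal{R}_d$-independent}, or just \emph{independent}, if its rows are linearly independent. A \emph{circuit} is a minimal dependent graph. A generic framework of a circuit has a nonzero stress that is unique up to scaling, and this stress vanishes on no edge. Two vertices $x,y$ are \emph{linked} in $G$ if $\rho_{xy}$ lies in the span of the rows of $G$. The graph is \emph{rigid} if all its pairs of vertices are linked, and \emph{flexible} otherwise. For $|V|\geq d$, rigidity means that the rows have rank $d|V|-\binom{d+1}{2}$. By Asimow and Roth \cite{AR}, this agrees with the definition by continuous motions.

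Call $G$ \emph{$d$-sparse} if each set $X$ of at least $d$ vertices induces at most $d|X|-\binom{d+1}{2}$ edges. Comparing ranks gives the classical necessary condition for independence.

\begin{lemma}[Maxwell \cite{Max}]\label{lem:maxwell}
Every $\mathcal{R}_d$-independent graph is $d$-sparse.
\end{lemma}

The converse holds for $d\leq2$ \cite{Lam,PG} and fails for $d\geq3$. Jackson and Jord\'an \cite[Theorem 3.5]{JJ} proved it for connected graphs of maximum degree at most $d+2$ that are not $(d+2)$-regular. They conjectured that the last restriction is unnecessary when $d=3$ \cite[Conjecture 3.10]{JJ}, and Monks and Nixon confirmed this.

\begin{theorem}[Monks and Nixon \cite{MN}]\label{thm:five}
A 5-regular graph is $\mathcal{R}_3$-independent if and only if it is 3-sparse.
\end{theorem}

The proof in \cite{MN} is the only earlier one we know of. It uses vertex splitting and spider splitting, and analyses how the dense vertex sets that obstruct the inverse operations can overlap. It also relies on a computer check of the connected 5-regular graphs on 12 and 14 vertices, of which there are over three million.

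We give a much shorter proof, in which the value of $d$ plays no role. The one graph that needs separate mention is $K_{d+2,d+2}$. An \emph{affine dependency} of a vertex set $A$ is a vector $\lambda\in\R^A$ with $\sum_x\lambda_x=0$ and $\sum_x\lambda_xp(x)=0$. If $\lambda$ and $\mu$ are nonzero affine dependencies of the two sides of $K_{d+2,d+2}$, then $\omega_{xy}=\lambda_x\mu_y$ is a nonzero stress, as observed by Bolker and Roth \cite{BR}. So this graph is dependent.

\begin{theorem}\label{thm:main}
Let $d\geq3$ and let $G$ have maximum degree at most $d+2$. Then $G$ is $\mathcal{R}_d$-independent if and only if $G$ is $d$-sparse and no component of $G$ is isomorphic to $K_{d+2,d+2}$.
\end{theorem}

Theorem \ref{thm:five} follows at once, since $K_{5,5}$ has $25>3\cdot10-6$ edges and so is not 3-sparse. Monks and Nixon \cite[Section 5]{MN} asked for a version of their theorem in higher dimensions with finitely many exceptions. Theorem \ref{thm:main} provides one, with a single connected exception for each $d\geq4$.

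The idea is to study the stress of a counterexample. Section \ref{sec:light} reduces the problem to a flexible $(d+2)$-regular circuit. In Section \ref{sec:regular} we move one vertex of such a circuit and deduce that the stresses on the edges at that vertex sum to zero. They therefore form an affine dependency of the neighbourhood, and their ratios are ratios of determinants. In Section \ref{sec:main} we multiply these ratios around a cycle. The resulting identity forces the graph to be $K_{d+2,d+2}$.

\section{Circuits with one vertex of large degree}\label{sec:light}

From now on $d\geq3$ is fixed. Call a graph $F$ \emph{light}, with \emph{apex} $z\in V(F)$, if $F-z$ is connected and $\deg_F(u)\leq d+2$ for all $u\neq z$, with strict inequality for at least one such $u$.

\begin{proposition}\label{prop:light}
Every circuit contained in a light graph is rigid.
\end{proposition}

This is a variant of \cite[Theorem 3.5]{JJ} and of its extension to one vertex of large degree \cite[Theorem 2.1]{MN}. We prove it directly, following the inductive strategy of \cite{JJ}. The next lemma lists the standard results that we take from the literature.

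\begin{lemma}[{\cite[Lemma 11.1.1, Theorem 11.1.7, Lemma 11.1.9]{Whi}}]\label{lem:standard}
\leavevmode
\begin{enumerate}[(a)]
\item Adding a new vertex of degree $k\leq d$ to a graph increases its rank by $k$.
\item Let $v$ have degree $d+1$ in $G$, and let $x,y$ be non-adjacent neighbours of $v$. If $G-v+xy$ is independent, then so is $G$.
\item The union of two rigid graphs with at least $d$ common vertices is rigid.
\end{enumerate}
\end{lemma}

By (a), circuits have minimum degree at least $d+1$, rigid graphs on more than $d$ vertices have minimum degree at least $d$, and adding a vertex of degree at least $d$ preserves rigidity. We will also use that $K_{d+2}$ is dependent, and that a rigid circuit stays rigid when any one edge is deleted.

The following lemma comes from the usual argument for splitting a circuit at a 2-vertex cut; compare the treatment of 2-sums in \cite{GGJN}.

\begin{lemma}\label{lem:cut}
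Let $v,z$ be distinct vertices of a circuit $C$, with $\deg_C(v)\leq d+2$. Then $C-v-z$ is connected.
\end{lemma}

\begin{proof}
Suppose not. As $d+2<2d$, some component $Y$ of $C-v-z$ contains at most $d-1$ neighbours of $v$. The edges with an end in $Y$ form a nonempty proper subset $E_Y$ of $E(C)$. Let $\omega$ be a nonzero stress of a generic framework $(C,p)$, and put $t=\sum_{e\in E_Y}\omega_e\rho_e$. Then $t$ vanishes outside $\{v,z\}$. Like every combination of rows, it satisfies $\sum_ut(u)=0$ and $\sum_up(u)\wedge t(u)=0$. Hence $t(z)=-t(v)$, and $t(v)$ is a multiple of $p(v)-p(z)$. But $t(v)$ is also a combination of at most $d-1$ vectors $p(v)-p(y)$ with $y\in Y$, so $t(v)=0$ by genericity. Thus $t=0$ and $E_Y$ is dependent, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:light}]
Let $C$ be a circuit in a light graph $F$ with apex $z$. We use induction on $|V(C)|$. Some vertex $v\neq z$ has degree $d+1$ in $C$. Otherwise all vertices of $C-z$ would have degree $d+2$ in both $C$ and $F$, and by connectivity they would be all the vertices of $F-z$, contrary to lightness. If $z\notin V(C)$, redefine $z$ to be any vertex of $C-v$. Put $H=C-v$ and $N=N_C(v)$. We may assume that $N$ is not a clique, since otherwise $C=K_{d+2}$.

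Call $X\subseteq V(H)$ a \emph{cluster} if it is maximal subject to $|X|>d$ and $H[X]$ being rigid. Clusters have two properties.
\begin{enumerate}[(i)]
\item \emph{Any two non-adjacent vertices $x,y\in N$ lie in a common cluster.}

By Lemma \ref{lem:standard}(b), $H+xy$ contains a circuit $C'$, and $C'$ uses $xy$ because $H$ is independent. The graph $H+xy$ is light with apex $z$, since $H-z$ is connected by Lemma \ref{lem:cut}, no degree has increased, and the vertices of $N\setminus\{x,y,z\}\neq\emptyset$ have lost an edge. By induction $C'$ is rigid, and hence so is $C'-xy\subseteq H$.

\item \emph{A vertex $x\in N-z$ lies in at most one cluster, and has at most one neighbour in $H$ outside that cluster.}

Indeed, $x$ has at most $d+1$ neighbours in $H$, and a cluster containing $x$ contains at least $d$ of them. Two such clusters would share $x$ and $d-1$ of its neighbours, so their union would be rigid by Lemma \ref{lem:standard}(c).
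\end{enumerate}

By (i), some cluster $X$ contains a vertex $x\in N-z$. By (i) and (ii), every vertex of $N\setminus X$ is adjacent to $x$, and so $|N\setminus X|\leq1$. Two clusters meeting $N-z$ would therefore share at least $d-1\geq2$ vertices of $N$, contrary to (ii). So $X$ is the only one, and by (i) it contains every non-adjacent pair in $N$. A vertex of $N\setminus X$ would now be adjacent to the other $d$ vertices of $N$, all in $X$, contradicting the maximality of $X$. Hence $N\subseteq X$. The graph $C[X+v]$ is then rigid and dependent, so it equals $C$.
\end{proof}

\section{Flexible regular circuits}\label{sec:regular}

Throughout this section $G=(V,E)$ is a flexible $(d+2)$-regular circuit. Note that $G$ contains no $K_{d+2}$, since that would be a dependent proper subgraph.

\subsection{Linked pairs}

We first exchange one edge of $G$ to make it light. A similar exchange appears in \cite[Section 4.2]{MN}, and a similar use of circuit elimination appears in \cite[Section 4]{Tyo}.

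\begin{lemma}\label{lem:closed}
Any two linked vertices of $G$ are adjacent.
\end{lemma}

\begin{proof}
Suppose $x,y$ are linked and non-adjacent, and let $e=xu$ be any edge at $x$. The graph $G-e$ is independent and has the same row space as $G$, so $G-e+xy$ contains a circuit $C_e$ through $xy$. Since $G-x-y$ is connected by Lemma \ref{lem:cut}, so is $G-e-y$. As $u$ has lost an edge, $G-e+xy$ is light with apex $y$. By Proposition \ref{prop:light}, $C_e$ is rigid.

Fix $e$, and choose an edge $e'\neq xy$ of $C_e$ at $x$. Then $C_{e'}\neq C_e$. By circuit elimination, the union of the rigid graphs $C_e-xy$ and $C_{e'}-xy$ is dependent, so it is all of $G$. Each of these two graphs contains $x$, $y$ and at least $d$ of the $d+2$ vertices of $N_G(x)$. They therefore share at least $2+(d-2)=d$ vertices. So $G$ is rigid by Lemma \ref{lem:standard}(c), a contradiction.
\end{proof}

\subsection{The stress at a vertex}

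The next lemma is the main step. Its proof treats the position of one vertex as a variable. Cruickshank \cite{Cru} used this approach for a vertex of degree five in $\R^3$. He showed that a two-dimensional space of motions obstructing the addition of the vertex either consists of affine motions or has a product form. These alternatives are the counterparts of $L=0$ and $Q=fL$ below. A related analysis for the cofactor matroid is in \cite{CJT}. For a vertex of degree $d+1$, Heaton and Winter \cite{HW} reprove the 1-extension lemma by reading off a coefficient of a quadratic in barycentric coordinates, much like our $Q$.

\begin{lemma}\label{lem:zero}
Let $p$ be generic and let $\omega$ be a nonzero stress of $(G,p)$. Then $\sum_{x\in N(v)}\omega_{vx}=0$ for every $v\in V$.
\end{lemma}

\begin{proof}
Put $H=G-v$ and $N=N(v)$. Let $\lambda$ be a nonzero affine dependency of $N$; it is unique up to scaling. Let $W$ be the quotient of $(\R^d)^V$ by the span of the rows of $H$, and let $\bar\rho_{xy}$ be the class of $\rho_{xy}$ in $W$. Define a quadratic map $Q$ and a linear map $L$ from $\R^N$ to $W$ by
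\[
Q(a)=\sum_{\{x,y\}}a_xa_y\,\bar\rho_{xy},\qquad
L(a)=\sum_{\{x,y\}}(a_x\lambda_y+a_y\lambda_x)\,\bar\rho_{xy},
\]
where the sums run over the 2-element subsets of $N$.

Given $a\in\R^N$ with $\sum_xa_x=1$, move $v$ to the point $q=\sum_xa_xp(x)$, and write $\rho^a_{vx}$ for the new row of $vx$. We have
\begin{equation}\label{eq:star}
\sum_{x\in N}a_x\rho^a_{vx}=\sum_{\{x,y\}}a_xa_y\,\rho_{xy},\qquad
\sum_{x\in N}\lambda_x\rho^a_{vx}=\sum_{\{x,y\}}(a_x\lambda_y+a_y\lambda_x)\,\rho_{xy}.
\end{equation}
Indeed, all four sums vanish outside $N$. At $x\in N$, both sides of the first identity equal $a_x(p(x)-q)$, and both sides of the second equal $\lambda_x(p(x)-q)$.

The rows of $G$ are dependent at every placement, so the moved framework has a nonzero stress. Its values $b\in\R^N$ on the edges at $v$ are not all zero, because the rows of $H$ are unchanged and independent. Equilibrium at $v$ says that $b-(\sum_xb_x)a$ is an affine dependency of $N$, so $b$ is a combination of $a$ and $\lambda$. By \eqref{eq:star}, the same combination of $Q(a)$ and $L(a)$ is zero. Thus
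\begin{equation}\label{eq:wedge}
Q(a)\wedge L(a)=0.
\end{equation}
By homogeneity and continuity, \eqref{eq:wedge} holds for all $a\in\R^N$.

Choose $a^0$ with $\sum_xa^0_x=1$ and $\sum_xa^0_xp(x)=p(v)$. If $L(a^0)=0$, then by \eqref{eq:star} the values $\lambda_x$ on the edges $vx$ extend to a stress of $(G,p)$. This stress is a nonzero multiple of $\omega$, and the lemma follows from $\sum_x\lambda_x=0$. So assume that $L(a^0)\neq0$. We derive a contradiction in each of two cases.

\medskip\noindent\textbf{Case 1. $L$ has rank one.}
By \eqref{eq:wedge}, $Q(a)$ is a multiple of $L(a^0)$ whenever $L(a)\neq0$, and hence for all $a$ by continuity. Taking $a$ to be the indicator vector of $\{x,y\}\subset N$ shows that $\bar\rho_{xy}$ is a multiple of $L(a^0)$. By \eqref{eq:star}, $L(a^0)$ is the class of a combination of rows of $(G,p)$, so $x,y$ are linked in $G$. Lemma \ref{lem:closed} now makes $N$ a clique, whereas $G$ contains no $K_{d+2}$.

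\medskip\noindent\textbf{Case 2. $L$ has rank at least two.}
Choose coordinates on $W$ so that the components $L_1,L_2$ of $L$ are independent linear forms. By \eqref{eq:wedge}, $Q_iL_1=Q_1L_i$ for all $i$. The case $i=2$ shows that $L_1$ divides $Q_1$, and it follows that $Q=fL$ for a linear form $f$. Write $f(a)=\sum_xf_xa_x$ and $L(a)=\sum_xa_xs_x$, with $f_x\in\R$ and $s_x\in W$. Comparing coefficients gives
\begin{equation}\label{eq:coeff}
f_xs_x=0,\qquad \bar\rho_{xy}=f_xs_y+f_ys_x\qquad(x,y\in N,\ x\neq y).
\end{equation}
By \eqref{eq:coeff} and Lemma \ref{lem:closed}, the vertices $x\in N$ with $f_x=0$ are pairwise adjacent. They are also adjacent to $v$, so there are at most $d$ of them. Hence there are distinct $x,x'\in N$ with $f_x,f_{x'}\neq0$, and so $s_x=s_{x'}=0$. Choose also $y_1,y_2\in N$ with $s_{y_1},s_{y_2}$ linearly independent. Then $f_{y_1}=f_{y_2}=0$, so $y_1y_2\in E$. By \eqref{eq:coeff}, both $\bar\rho_{xy_i}$ and $\bar\rho_{x'y_i}$ are nonzero multiples of $s_{y_i}$. Consequently:
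\begin{itemize}
\item none of the pairs $xy_i$, $x'y_i$ is an edge, and $J=H+xy_1+xy_2$ is independent;
\item for $i=1,2$, the graph $H+xy_i+x'y_i$ contains a circuit $C_i$ through both new edges.
\end{itemize}
The graph $H+xy_i+x'y_i$ is light with apex $y_i$, since $H-y_i$ is connected by Lemma \ref{lem:cut} and $y_{3-i}$ has degree $d+1$. By Proposition \ref{prop:light}, $R_i=C_i-x'y_i$ is a rigid subgraph of $H+xy_i\subset J$.

Each $R_i$ contains $x$ and at least $d$ of the $d+1$ vertices of $N_H(x)$, so $R_1\cup R_2$ is rigid by Lemma \ref{lem:standard}(c). Since $J$ is independent, each of its rigid subgraphs is induced. Thus $y_1y_2$ is an edge of $R_1\cup R_2$, say of $R_1$. Then $R_1$ contains the vertices $x$ and $y_2$, and hence the edge $xy_2$. This contradicts $R_1\subseteq H+xy_1$.
\end{proof}

\section{Main result}\label{sec:main}

It remains to identify the circuits whose stress satisfies the conclusion of Lemma \ref{lem:zero}. We express the stress through determinants, in the manner of White and Whiteley \cite{WW}.

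\begin{lemma}\label{lem:bipartite}
Let $G$ be a $(d+2)$-regular circuit, and let $\omega$ be a nonzero stress of a generic framework $(G,p)$. If $\sum_{x\in N(v)}\omega_{vx}=0$ for every vertex $v$, then $G\cong K_{d+2,d+2}$.
\end{lemma}

\begin{proof}
For a set $S$ of $d+1$ vertices, let $\Delta(S)$ be the square of the determinant with columns $(1,p(x))$, $x\in S$. The hypothesis and equilibrium at $v$ say that $(\omega_{vx})_{x\in N(v)}$ is an affine dependency of $N(v)$. By Cramer's rule there is a number $c_v\neq0$ such that $\omega_{vx}^2=c_v\,\Delta(N(v)-x)$ for all $x\in N(v)$.

Let $v_1v_2\dots v_k$ be an induced cycle, with indices taken modulo $k$. Compute the product of $\omega_e^2$ over its edges, first from one end of each edge and then from the other. After cancelling $\prod_ic_{v_i}$ we obtain
\[
\prod_{i=1}^k\Delta\bigl(N(v_i)-v_{i-1}\bigr)=\prod_{i=1}^k\Delta\bigl(N(v_i)-v_{i+1}\bigr).
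\]
This is a polynomial equation with integer coefficients and $p$ is generic, so it holds at every placement. Put $S=N(v_1)-v_k$. Place $S$ in general position within a hyperplane, and add the other vertices one at a time off all hyperplanes spanned by earlier ones. Then $S$ is the only $(d+1)$-set on which $\Delta$ vanishes. The left side is zero, so $S=N(v_j)-v_{j+1}$ for some $j$. Since $v_2\in S$ and the cycle is induced, $j=3$. Thus every induced cycle satisfies
\begin{equation}\label{eq:twins}
N(v_1)-v_k=N(v_3)-v_4.
\end{equation}

For $k=3$, \eqref{eq:twins} says that two vertices of a triangle have the same closed neighbourhood. If $v_1v_2v_3$ were a triangle, then every neighbour of $v_1$ would lie in a triangle with $v_1$, and so $N(v_1)$ would be a clique. As $G$ contains no $K_{d+2}$, it has no triangle.

Applying \eqref{eq:twins} to a shortest cycle gives two vertices with at least $d+1$ common neighbours, so $G$ has a 4-cycle. Every 4-cycle is induced, and by \eqref{eq:twins} its opposite vertices have equal neighbourhoods. Let $A$ be the neighbourhood of one such pair. Any two vertices of $A$ are opposite on a 4-cycle, so all vertices of $A$ have the same neighbourhood $B$. The edges between $A$ and $B$ form a copy of $K_{d+2,d+2}$. This subgraph is dependent, so it is all of $G$.
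\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity follows from Lemma \ref{lem:maxwell} and the dependence of $K_{d+2,d+2}$. Conversely, suppose that $G$ is $d$-sparse and contains a circuit $C$. A rigid circuit on $n$ vertices has $dn-\binom{d+1}{2}+1$ edges, so $C$ is flexible. If some vertex $v$ had degree $d+1$ in $C$, then by Lemma \ref{lem:cut} the graph $C$ would be light with any apex $z\neq v$, contrary to Proposition \ref{prop:light}. So $C$ is $(d+2)$-regular. Lemmas \ref{lem:zero} and \ref{lem:bipartite} give $C\cong K_{d+2,d+2}$, and by the degree bound $C$ is a component of $G$.
\end{proof}

\section{Concluding remarks}

Sparsity enters the proof only in the last paragraph. What we have shown is that, for $d\geq3$, every circuit of maximum degree at most $d+2$ is either rigid or isomorphic to $K_{d+2,d+2}$. For $d=3$ the degree bound cannot be raised, since the double banana is a flexible circuit of maximum degree six.

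The argument does not decide whether X-replacement preserves $\mathcal{R}_3$-independence (see \cite{HW,Whi}). Identity \eqref{eq:wedge} holds at any vertex of degree $d+2$ in any circuit, but it allows $L=0$, which is what happens in $K_{5,5}$. We can handle that alternative only because it occurs at every vertex, so that the local information can be compared around a cycle.

\end{document}
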